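\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\bF{{\mathbf{F}}} \def\bG{{\mathbf{G}}} \def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}}
\def\fp{{\mathfrak{p}}}
\def\H{{\rm H}} \def\fl{{\rm fl}} \def\rmD{{\rm D}}
\def\cart{{\rm c}} \def\diff{{\rm d}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Res{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[The Herbrand-Ribet theorem for function fields]{A short proof of the Herbrand-Ribet theorem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Taelman's Herbrand-Ribet theorem for the Carlitz module. The cohomology group in the theorem is the kernel of an explicit matrix, and the Bernoulli-Carlitz number is, up to a unit, an explicit finite sum. The determinant of the matrix equals the sum because both satisfy the same recursion. The proof needs no $L$-functions, class number formula or cyclotomic units.
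\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the theorem}

Let $p$ be an odd prime and $n$ an even integer with $1<n<p-1$. By the work of Herbrand and Ribet, $p$ divides the $n$-th Bernoulli number exactly when the $(1-n)$-th power of the cyclotomic character occurs in the class group of $\bQ(\zeta_p)$ modulo $p$. Taelman \cite{Taelman} found the counterpart of this result over function fields. The purpose of this paper is to prove his theorem in a more elementary way.

Fix a finite field $k$ of cardinality $q$ and characteristic $p$, and put $A=k[t]$ and $K=k(t)$. The \emph{Carlitz module} $C$ assigns to an $A$-algebra its additive group, made into an $A$-module by letting $k$ act as usual and $t$ by $x\mapsto tx+x^q$.

Let $\fp\subset A$ be a prime of degree $d\geq 1$, with residue field $\bF=A/\fp$. Adjoining the points of $C[\fp]$ to $K$ gives a Galois extension $L$, with group $G$. These points form a line over $\bF$, and $G$ acts on this line through an isomorphism $\chi\colon G\to\bF^\times$. Write $R$ for the integral closure of $A$ in $L$, and $Y=\Spec R$. The flat cohomology group $\H^1(Y_\fl,C[\fp]^\rmD)$ of the Cartier dual of $C[\fp]$ is an $\bF$-linear representation of $G$.

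The \emph{Carlitz exponential} $e(z)=z+e_1z^q+e_2z^{q^2}+\cdots\in K[[z]]$ is determined by the equation $e(tz)=te(z)+e(z)^q$. The \emph{Bernoulli-Carlitz numbers} are the coefficients of
\[
	\frac{z}{e(z)}=\sum_{n\geq 0}BC_nz^n .
\]

\begin{theorem}[Taelman]\label{mainthm}
For every multiple $n$ of $q-1$ with $0<n<q^d-1$ we have
\[
	\H^1(Y_\fl,C[\fp]^\rmD)(\chi^{n-1})\neq 0
	\quad\text{if and only if}\quad \fp\mid BC_n .
\]
\end{theorem}

We will attach to $n$ a tuple $u$ of elements of $\bF$, and express the two conditions as the vanishing of a determinant $\Delta(u)$ and of a sum $S(u)$. Both expressions make sense for arbitrary tuples. When $q$ entries of the tuple coincide they simplify in the same way, and their degrees are so small that this forces $\Delta=S$.

Section \ref{secoverview} deduces Theorem \ref{mainthm} from three statements, which are proved in sections \ref{secduality}--\ref{secbernoulli}. Apart from textbook material, the only result we quote is Artin and Milne's description of flat cohomology by differential forms.

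\begin{remark}
The proof in \cite{Taelman} also starts from the result of Artin and Milne. It then uses Raynaud's classification of vector space schemes, a Kummer homomorphism in the style of Okada, and a comparison of cyclotomic units with class groups. This comparison rests on $L$-functions in characteristic $0$, through results of Goss--Sinnott and Galovich--Rosen.

Angl\`es and Taelman \cite{AT} gave a second proof, based on an equivariant class number formula in characteristic $p$. Angl\`es, Pellarin and Tavares Ribeiro \cite{APT} generalized it by means of a class number formula over Tate algebras. These two proofs concern the class module, which is related to flat cohomology by \cite[Theorem 6]{Taelman}. None of the results in this remark, other than that of Artin and Milne, is needed below.
\end{remark}

\begin{remark}
The objects in our proof are known. Up to sign and a change of notation, $\Delta$ is the several variable Bernoulli polynomial of Angl\`es and Pellarin \cite{AP}. They defined it by an $L$-series, and it was identified with a characteristic polynomial in \cite{APT} using the class number formula. In this way Angl\`es, Ngo Dac and Tavares Ribeiro \cite[\S\S 3--4]{ANT} expressed Bernoulli-Carlitz numbers as determinants; see also the recent paper of Luo and Hu \cite{LH}. This is the earlier work closest to ours. Sums of the shape of $S$, indexed by ordered set partitions, occur in a conjecture of Pellarin \cite{Pellarin} which Le and Ngo Dac \cite{LN} proved by means of an explicit formula for the same polynomial.

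So we do not claim these formulas as new. Our contribution is the direct proof of $\Delta=S$ in section \ref{secdet}, and the resulting route to Theorem \ref{mainthm}.
\end{remark}

\begin{remark}
Proposition \ref{propforms} is taken from \cite[\S 10]{Taelman}, and we include its proof. The elements $g_i$ of section \ref{seceigen} are Thakur's Gauss sums \cite{Thakur}, whose products were used to generate eigenspaces in \cite{AT}. The proof of Lemma \ref{lemmavanish} is a simple form of an argument of Feigin and Stoyanovsky \cite{FS} on symmetric polynomials that vanish along diagonals.
\end{remark}

\section{Notation and conventions}

\emph{Cyclotomic fields.} Among the primes of $A$ only $\fp$ ramifies in $L$, and it is totally ramified \cite[Chapter 12]{Rosen}. In particular $k$ is algebraically closed in $L$. We write $\Omega_R$ and $\Omega_L$ for the modules of differentials over $k$. The action of $G$ on these modules and on cohomology is induced by its action on $R$, and $M(\chi^i)$ denotes the $\chi^i$-eigenspace of $M$.

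\emph{Constants.} Tensor products are over $k$, and we identify $\bF\otimes A$ with $\bF[t]$. Let $\theta\in\bF$ be the class of $t$, and put $\theta_i=\theta^{q^i}$ for $i\in\bZ$. Thus $\theta_i=\theta_j$ if and only if $i\equiv j \pmod d$.

\emph{Frobenius and Cartier operators.} For a $k$-algebra $\Lambda$, let $\tau$ be the endomorphism $a\otimes x\mapsto a\otimes x^q$ of $\bF\otimes\Lambda$. Write $q=p^\nu$. Let $\cart_p$ be the usual Cartier operator on $\Omega_L$, and extend $\cart=\cart_p^\nu$ to an $\bF$-linear operator on $\bF\otimes\Omega_L$. We have $\cart(\tau(h)\omega)=h\,\cart(\omega)$ for $h\in\bF\otimes L$. For $f\in\bF[t]$ we have $\cart(f\,\diff t)=\kappa(f)\,\diff t$, where
\[
	\kappa\Big(\sum_j a_jt^j\Big)=\sum_j a_{qj+q-1}\,t^j .
\]
Note that
\begin{equation}\label{kappa}
	\kappa(t^qf)=t\,\kappa(f)
	\qquad\text{and}\qquad
	\deg\kappa(f)\leq\frac{\deg f+1}{q}-1 .
\end{equation}

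\emph{Digits.} An integer $0\leq m<q^d$ is a sum $q^{i_1}+\cdots+q^{i_s}$ with $0\leq i_1\leq\cdots\leq i_s<d$, in which no exponent occurs more than $q-1$ times. We put
\[
	u(m)=(\theta_{i_1},\ldots,\theta_{i_s})\in\bF^s .
\]
The length $s$ is congruent to $m$ modulo $q-1$. For $m=0$ the tuple is empty.

\section{Overview of the proof}\label{secoverview}

To a tuple $u=(u_1,\ldots,u_s)\in\bF^s$ we attach the polynomial $P_u=\prod_a(u_a-t)$ and the $\bF$-linear operator
\[
	T_u\colon\bF[t]\to\bF[t],\quad f\mapsto tf+\kappa(P_uf).
\]
In sections \ref{secduality} and \ref{seceigen} we show that these operators compute the cohomology.

\begin{theorem}\label{thmkernel}
If $0\leq m<q^d-1$ and $u=u(m)$, then
\[
	\H^1(Y_\fl,C[\fp]^\rmD)(\chi^{-m})\cong\ker(T_u-\theta).
\]
\end{theorem}

Now suppose that $s=q+r(q-1)$ for an integer $r\geq 0$. Let $V_r\subset\bF[t]$ be the space of polynomials of degree less than $r$, so that $V_0=0$. Let $J_s$ be the set of tuples $(j_1,\ldots,j_s)$ of positive integers with
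\[
	q^{-j_1}+\cdots+q^{-j_s}=1 .
\]
This set is finite (Lemma \ref{lemmadepth}), so we can define
\[
	S(u)=\sum_{J_s}b_{j_1}(u_1)\cdots b_{j_s}(u_s),
	\qquad\text{where}\quad
	b_j(y)=\prod_{h=1}^{j-1}(y-\theta_{-h}).
\]
The heart of the paper is the following identity, proved in section \ref{secdet}.

\begin{theorem}\label{thmdet}
Let $s=q+r(q-1)$ with $r\geq0$, and let $u\in\bF^s$. Then $V_r$ is stable under $T_u$ and contains the kernel of $T_u-\theta$, and
\[
	\det(T_u-\theta\mid V_r)=S(u).
\]
\end{theorem}

In section \ref{secbernoulli} we obtain the same sum from Lagrange inversion.

\begin{theorem}\label{thmbernoulli}
Let $1<n<q^d-1$ be a multiple of $q-1$, and let $u=u(q^d-n)$ have length $s$. If $s=1$ then $BC_n$ is a unit at $\fp$. If $s>1$ then $BC_n$ is integral at $\fp$, and its class in $\bF$ is $S(u)$ times an element of $\bF^\times$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
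Put $m=q^d-n$ if $n>1$, and $m=0$ if $n=1$. In both cases $0\leq m<q^d-1$ and $\chi^{n-1}=\chi^{-m}$. Let $u=u(m)$ have length $s$. By Theorem \ref{thmkernel} we must show that $T_u-\theta$ has a nonzero kernel if and only if $\fp$ divides $BC_n$.

If $s>1$ then $s\equiv m\equiv 1\pmod{q-1}$, so $s=q+r(q-1)$ with $r\geq 0$. By Theorems \ref{thmdet} and \ref{thmbernoulli}, both conditions are equivalent to $S(u)=0$.

If $s\leq 1$ then neither condition holds. Indeed, for $f\neq0$ we have $\deg\kappa(P_uf)\leq\deg f$ by (\ref{kappa}), so that $(T_u-\theta)f$ has degree $\deg f+1$. For $s=1$ the number $BC_n$ is a unit at $\fp$ by Theorem \ref{thmbernoulli}. For $s=0$ we have $n=1$, hence $q=2$ and $d\geq 2$, and $BC_1=-e_1=1/(t-t^2)$ is again a unit at $\fp$.
\end{proof}

\section{Flat cohomology and differential forms}\label{secduality}

For a vector or matrix $U$, let $U^{(p)}$ be obtained by raising each entry to the $p$-th power, and let $U^\top$ be the transpose. We need the result of \cite[\S 2]{AM} only for trivial vector bundles on the smooth curve $Y$, where it reads as follows.

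\begin{theorem}[Artin and Milne]\label{thmAM}
Let $M$ be an $l\times l$ matrix over $R$, and let $N\subset\bG_{a,Y}^l$ be the finite flat group scheme defined by $x^{(p)}=Mx$. There is an isomorphism
\[
	\H^1(Y_\fl,N^\rmD)\cong\{\omega\in\Omega_R^{\oplus l}:\cart_p\,\omega=M^\top\omega\},
\]
natural in $Y$ and $M$. In particular it commutes with automorphisms of $R$ that fix $M$, and an endomorphism of $N$ given by a matrix $U$ with $U^{(p)}M=MU$ acts on the right-hand side by $(U^{(p)})^\top$.
\end{theorem}

The same statement holds with $p$ and $\cart_p$ replaced by $q$ and $\cart$. To see this, use the coordinates $x_i=x^{(p^i)}$ for $0\leq i<\nu$ to rewrite $x^{(q)}=Mx$ as
\[
	x_i^{(p)}=x_{i+1}\quad(i<\nu-1),\qquad x_{\nu-1}^{(p)}=Mx_0 .
\]
The transposed system is
\[
	\cart_p\,\omega_{i+1}=\omega_i\quad(i<\nu-1),\qquad \cart_p\,\omega_0=M^\top\omega_{\nu-1},
\]
which amounts to the single equation $\cart\,\omega=M^\top\omega$ for $\omega=\omega_{\nu-1}$. A matrix $U$ with $U^{(q)}M=MU$ acts on $x_i$ by $U^{(p^i)}$, and hence on $\omega$ by $(U^{(q)})^\top$.

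\begin{proposition}\label{propforms}
There are $\bF$-linear isomorphisms
\begin{align}
	C[\fp](\Lambda)&\cong\{x\in\bF\otimes\Lambda:\tau x=(\theta-t)x\},\label{points}\\
	\H^1(Y_\fl,C[\fp]^\rmD)&\cong\{\omega\in\bF\otimes\Omega_R:\cart\,\omega=(\theta-t)\omega\}.\label{forms}
\end{align}
The first is functorial in the $A$-algebra $\Lambda$, and the second is $G$-equivariant.
\end{proposition}

\begin{proof}
The trace form of $\bF/k$ identifies $\bF$ with its dual, and multiplication by any element of $\bF$ is self-adjoint. It therefore identifies $\bF\otimes\Lambda$ with $\Hom_k(\bF,\Lambda)$, and the equation $(t+\tau)x=\theta x$ with the condition of lying in $\Hom_A(\bF,C(\Lambda))=C[\fp](\Lambda)$. This gives (\ref{points}).

In a $k$-basis of $\bF$ the equation in (\ref{points}) reads $x^{(q)}=Mx$, where $M$ is the matrix of $\theta-t$. This matrix is fixed by $G$, and $\bF$ acts by matrices $U=U^{(q)}$ commuting with it. Now (\ref{forms}) follows from the $q$-version of Theorem \ref{thmAM}, using the trace form once more to remove the transposes.
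\end{proof}

\section{The eigenspaces}\label{seceigen}

\begin{proof}[Proof of Theorem \ref{thmkernel}]
Since $k$ is algebraically closed in $L$, the ring $\bF\otimes L$ is a field, Galois over $\bF(t)$ with group $G$. The integral closure of $\bF[t]$ in this field is $\bF\otimes R$. It is ramified only over the primes $t-\theta_j$, where the ramification is tame of index $q^d-1$.

By (\ref{points}), a nonzero point of $C[\fp](R)$ gives a nonzero $g_0\in(\bF\otimes R)(\chi)$ with $\tau g_0=(\theta-t)g_0$. Let $g_i$ be obtained from $g_0$ by applying $a\mapsto a^{q^i}$ to the factor $\bF$, so that $g_{i+d}=g_i$. Then
\[
	g_i\in(\bF\otimes R)(\chi^{q^i}),\qquad
	\tau g_i=(\theta_i-t)g_i,\qquad
	g_i^q=\tau g_{i+1}=(\theta_{i+1}-t)g_{i+1}.
\]
Applying the last identity $d$ times gives
\begin{equation}\label{gauss}
	g_i^{q^d-1}=\prod_{h=0}^{d-1}(\theta_{i-h}-t)^{q^h}.
\end{equation}

Let $m=q^{i_1}+\cdots+q^{i_s}$ be the expansion defining $u=u(m)$, and put $g=g_{i_1}\cdots g_{i_s}$. Then $G$ acts on $g$ by $\chi^m$, and $\tau g=P_ug$. The elements of $(\bF\otimes\Omega_L)(\chi^{-m})$ are thus the forms $f\,\diff t/g$ with $f\in\bF(t)$. We claim that such a form lies in $\bF\otimes\Omega_R$ if and only if $f\in\bF[t]$.

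At an unramified prime $\diff t/g$ has valuation $0$, by (\ref{gauss}). Let $v$ be the normalized valuation at the prime over $t-\theta_j$. By (\ref{gauss}) we have $v(g_i)=q^h$, where $0\leq h<d$ and $h\equiv i-j\pmod d$. So $v(g)$ is obtained from $m$ by a cyclic permutation of its $d$ digits in base $q$. These digits are not all $q-1$, whence $0\leq v(g)\leq q^d-2$. As $v(\diff t)=q^d-2$, we find
\[
	0\leq v(\diff t/g)<q^d-1 .
\]
Since $v(f)$ is a multiple of $q^d-1$, the form $f\,\diff t/g$ is regular at $v$ if and only if $f$ is. This proves the claim.

Finally, $1/g=P_u\,\tau(1/g)$, so for $f\in\bF[t]$ we have
\[
	\cart(f\,\diff t/g)=\kappa(P_uf)\,\diff t/g .
\]
The equation in (\ref{forms}) therefore becomes $T_uf=\theta f$.
\end{proof}

\section{The determinant identity}\label{secdet}

In this section we prove Theorem \ref{thmdet}. Throughout, $s=q+r(q-1)$ with $r\geq 0$, and $u\in\bF^s$. We begin with two bounds.

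\begin{lemma}\label{lemmastable}
The space $V_r$ is stable under $T_u$ and contains $\ker(T_u-\theta)$.
\end{lemma}

\begin{proof}
Let $f\neq 0$ have degree $\delta$. By (\ref{kappa}),
\[
	\deg\kappa(P_uf)\leq r+\frac{\delta+1-r}{q}.
\]
If $\delta\geq r$ this bound is less than $\delta+1$, so $(T_u-\theta)f$ has degree $\delta+1$ and is nonzero. If $\delta<r-1$ then $tf$ and $\kappa(P_uf)$ both lie in $V_r$. If $\delta=r-1$ then both have degree $r$, and their leading terms cancel because $P_u$ has leading coefficient $(-1)^s=-1$.
\end{proof}

\begin{lemma}\label{lemmadepth}
Every entry of an element of $J_s$ is at most $r+1$.
\end{lemma}

\begin{proof}
For $r=0$ the only element is $(1,\ldots,1)$. Let $r>0$, and let $j$ be the largest entry of an element of $J_s$. Since $s>q$ we have $j\geq2$. Multiplying the defining equation by $q^j$ shows that the number of entries equal to $j$ is divisible by $q$. Replacing $q$ of them by a single entry $j-1$ gives an element of $J_{s-q+1}$, so $j-1\leq r$ by induction.
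\end{proof}

Put $\Delta(u)=\det(T_u-\theta\mid V_r)$. Both $\Delta$ and $S$ are symmetric functions of $u$, and both are given by polynomials of degree at most $r$ in each $u_a$. For $\Delta$ this holds because it is an $r\times r$ determinant whose entries have degree at most one in $u_a$. For $S$ it follows from Lemma \ref{lemmadepth}, since $b_j$ has degree $j-1$.

\begin{lemma}\label{lemmarec}
Let $r>0$, $w\in\bF^{s-q}$ and $y\in\bF$. Put $u=(w,y,\ldots,y)$, with $y$ repeated $q$ times, and $u'=(w,y^q)$. Then
\[
	\Delta(u)=(y^q-\theta)\Delta(u')
	\qquad\text{and}\qquad
	S(u)=(y^q-\theta)S(u').
\]
\end{lemma}

\begin{proof}
We have $P_u=(y^q-t^q)P_w$ and $P_{u'}=(y^q-t)P_w$. By (\ref{kappa}),
\[
	T_uf=tf+(y^q-t)\kappa(P_wf),
\]
and consequently
\[
	T_u\big((y^q-t)f\big)=(y^q-t)\,T_{u'}f,
	\qquad
	(T_uf)(y^q)=y^qf(y^q).
\]
So $T_u$ acts on the hyperplane $(y^q-t)V_{r-1}\subset V_r$ as $T_{u'}$ does on $V_{r-1}$, and it acts on the quotient by $y^q$. This gives the first identity.

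For the second, let $\bZ/q\bZ$ act on $J_s$ by rotating the last $q$ entries. The summand of $S(u)$ is constant on orbits, so in characteristic $p$ only the fixed points contribute. These are the tuples whose last $q$ entries have a common value $j$, and $j\geq2$ because $s>q$. Replacing those entries by a single $j-1$ is a bijection from the fixed points to $J_{s-q+1}$. It remains to note that
\[
	b_j(y)^q=\prod_{h=1}^{j-1}(y^q-\theta_{1-h})=(y^q-\theta)\,b_{j-1}(y^q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemmavanish}
Let $E\colon\bF^s\to\bF$ be given by a polynomial of degree at most $r$ in each variable. If $E$ vanishes on all tuples having $q$ equal entries, then $E=0$.
\end{lemma}

\begin{proof}
Suppose not. Among the $u$ with $E(u)\neq0$, choose one with the largest number of pairs of equal entries. Each value occurs in $u$ at most $q-1$ times and $s>(r+1)(q-1)$, so at least $r+2$ different values occur. Let $u_a$ be an entry whose value occurs least often. Changing this entry to any of the other values increases the number of equal pairs, and so gives a zero of $E$. Hence $E$, as a polynomial in the $a$-th variable with the other entries fixed, has $r+1$ roots. It is therefore zero, contradicting $E(u)\neq0$.
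\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdet}]
In view of Lemma \ref{lemmastable} it suffices to show that $\Delta=S$, which we do by induction on $r$. For $r=0$ both sides are $1$. For $r>0$, Lemma \ref{lemmarec} and symmetry show that $\Delta-S$ vanishes on all tuples having $q$ equal entries. By Lemma \ref{lemmavanish} it vanishes everywhere.
\end{proof}

\section{Bernoulli-Carlitz numbers}\label{secbernoulli}

\begin{proof}[Proof of Theorem \ref{thmbernoulli}]
Let $\ell(x)=\sum_{j\geq0}\ell_jx^{q^j}$ be the compositional inverse of $e$. From $\ell(tx+x^q)=t\ell(x)$ we get $\ell_j=\ell_{j-1}/(t-t^{q^j})$, with $\ell_0=1$. Hence
\begin{equation}\label{log}
	\ell(x)^{q^i}=\sum_{l\geq i}x^{q^l}\prod_{h=i+1}^{l}\frac{1}{t^{q^i}-t^{q^h}} .
\end{equation}
Put $m=q^d-n$. Substituting $z=\ell(x)$, so that $\diff z=\diff x$, we find
\[
	BC_n=\Res_{z=0}\frac{\diff z}{z^ne(z)}
	=\Res_{x=0}\frac{\ell(x)^m}{\ell(x)^{q^d}}\,\frac{\diff x}{x}.
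\]
Now $\ell(x)^{-q^d}$ lies in $x^{-q^d}+K[[x]]$, and $\ell(x)^m$ lies in $xK[[x]]$. It follows that $BC_n$ is the coefficient of $x^{q^d}$ in
\[
	\ell(x)^m=\ell(x)^{q^{i_1}}\cdots\ell(x)^{q^{i_s}},
\]
where $m=q^{i_1}+\cdots+q^{i_s}$ is the expansion defining $u$.

If $s=1$ then $m=q^i$, with $0<i<d$ since $1<m<q^d$. By (\ref{log}) we have $BC_n=\prod_{h=i+1}^d(t^{q^i}-t^{q^h})^{-1}$. Here $0<h-i<d$, so every factor is a unit at $\fp$.

If $s>1$ then only the terms of (\ref{log}) with $l<d$ contribute. Write $l=d-j$ with $j\geq1$, and let $0\leq i<d$. We have
\[
	b_j(\theta_i)=\prod_{h=d-j+1}^{d-1}(\theta_i-\theta_h),
\]
which is nonzero for $j\leq d-i$ and zero for $j>d-i$. For $j\leq d-i$ the coefficient of $x^{q^{d-j}}$ in (\ref{log}) is integral at $\fp$ and reduces to $b_j(\theta_i)/b_{d-i}(\theta_i)$. For $j>d-i$ there is no such term, and this quotient is zero. Multiplying out, and noting that $\sum_aq^{d-j_a}=q^d$ is the equation of $J_s$, we conclude that $BC_n$ is integral at $\fp$ and that
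\[
	BC_n\equiv S(u)\,\prod_{a=1}^s b_{d-i_a}(\theta_{i_a})^{-1}\pmod\fp .\qedhere
\]
\end{proof}

\section{Complement: two small irregular primes}

For $r=1$ the space $V_r$ consists of the constants, and $T_u$ acts on it by the coefficient of $t^{q-1}$ in $P_u$. This is the $q$-th elementary symmetric function of $u_1,\ldots,u_{2q-1}$. As an illustration we recover two entries of the tables in \cite[\S 2]{Taelman}.

Take $q=2$, $\fp=(t^4+t+1)$ and $n=9$. Then $m=7$ and $u=(\theta,\theta^2,\theta^4)$. The operator $T_u$ acts on $V_1$ by $\theta^3+\theta^5+\theta^6$, which equals $\theta$.

Take $q=3$, $\fp=(t^3-t+1)$ and $n=10$. Then $m=17$ and $\theta_2=\theta+1$, and
\[
	P_u=-(t^3-t+1)(t^2+\theta_2t+\theta_2^2-1).
\]
The coefficient of $t^2$ is $\theta_2-1=\theta$.

In both cases $\fp$ divides $BC_n$, and $\H^1(Y_\fl,C[\fp]^\rmD)(\chi^{n-1})$ is the line spanned by $\diff t/g$.

\end{document}
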